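\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\rmax{\R^{\rm max}_+}

\title[Entropy, Fisher information and the Witt construction]
{Entropy, Fisher information and the Witt construction in characteristic one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes proved that the positive coefficients of the Witt construction in characteristic one, indexed by rational numbers, are given by the entropy. We allow indices in any subfield of $\R$, weaken positivity to a one-sided bound on some interval, and find all solutions. Each one is uniquely the sum of an entropy term and a Fisher information term. This determines all non-negative information functions and proves Lawrence's conjecture that they agree with the Shannon function at algebraic points. We also compute the Witt algebra $W(R,\rho)$ in general. It is a semisimple Banach algebra without any further completion, and its spectrum is the space of normalized tropical characters.
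\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the possible coefficients of the Witt construction in characteristic one, and the algebra which the construction produces. In the work of Connes and Consani \cite{CC} and Connes \cite{Co}, the idempotent addition of a perfect semi-ring $R$ is deformed into
\begin{equation}\label{deform}
x+_wy=\sum_\alpha w(\alpha)\,x^\alpha y^{1-\alpha},\qquad w(0)=w(1)=1,
\end{equation}
where the sum is a least upper bound over $\alpha\in\Q\cap[0,1]$. As in \cite[\S5.2]{Co}, we take the coefficients in a group which is a partially ordered real vector space $E$, subject to the closedness condition \eqref{closed} below. We write $E$ additively and put $s=\log w$. The conditions on the coefficients which express commutativity and associativity are
\begin{align}
s(1-\alpha)&=s(\alpha),\label{comm}\\
s(\alpha)+\alpha\,s(\beta)&=s(\alpha\beta)+(1-\alpha\beta)\,s\Big(\frac{\alpha(1-\beta)}{1-\alpha\beta}\Big).\label{assoc}
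\end{align}
By \cite[Theorem 5.3]{Co}, a solution $s\ge0$ on $\Q\cap(0,1)$ has the form $S(\alpha)\lambda$, with $\lambda\geq 0$ and
\[
S(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha).
\]
The scalar case goes back to Dar\'oczy and K\'atai \cite{DK}. Real indices were considered by Marcolli and Thorngren \cite{MT} under a continuity assumption.

Without continuity the case of real indices is a classical problem. A solution $s:(0,1)\to\R$ with $s(1/2)=1$ is called an {\em information function}. Acz\'el and Dar\'oczy \cite{AD} conjectured that $S/\log2$ is the only non-negative one. Dar\'oczy and Maksa \cite{DM} showed that it is the smallest one, but that one may add to it $D(\alpha)^2/(\alpha(1-\alpha))$ for any derivation $D$ of $\R$. This led to the near-derivations of Lawrence, Mess and Zorzitto \cite{LMZ}, which Maksa \cite{Mak} expressed through additive and biadditive functions subject to further conditions. Lawrence \cite{La} introduced the {\em Shannon kernel}, the set where a non-negative information function equals $S/\log2$, and conjectured that it contains all algebraic points. Gselmann and Maksa \cite{GM1} proved that it is the trace on the unit interval of a field closed under square roots of positive elements. The conjecture is Open Problem~1 of their survey \cite{GM2}, whose account of the history we follow. It is recorded there as known in degree at most $3$, and we are not aware of later progress.

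Our main result is Theorem \ref{main}. Let $K$ be any subfield of $\R$ and $I_K=K\cap(0,1)$. We show that a solution $s:I_K\to E$ which is bounded below on some interval has a unique expression
\begin{equation}\label{formula}
s(\alpha)=S(\alpha)\,\lambda+\frac{B(\alpha,\alpha)}{\alpha(1-\alpha)}.
\end{equation}
Here $\lambda\in E$, and $B:K\times K\to E$ is symmetric, is a derivation in each variable, and fulfills $B(x,x)\ge0$. Conversely every such expression is a solution, and it is positive exactly when $\lambda\ge0$. The second term is the {\em Fisher information} $(d\alpha)^2/(\alpha(1-\alpha))$ of a Bernoulli law, with $d\alpha$ read as a K\"ahler differential. The theorem has the following consequences.
\begin{itemize}
\item Connes' uniqueness theorem holds over $K$ if and only if $K$ is algebraic over $\Q$, provided the order of $E$ is not trivial.
\item Lawrence's conjecture is true. The Shannon kernels are exactly the traces of the real closed subfields of $\R$ (Corollary \ref{lawrence}).
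\item Over a semi-field, positivity of $w$ can be dropped. If the single sum $1+_w1$ exists, the law \eqref{deform} is the one given by the coefficients $\rho^{S(\alpha)}$ for some $\rho\ge1$ (Corollary \ref{law}).
\end{itemize}

After preliminaries in \S\ref{sectcoef}, we prove in \S\ref{sectconvex} the key fact: a convex homomorphism $1+\fm\to\R$, where $\fm$ is the maximal ideal of a local $\R$-algebra, is trivial on $1+\fm^3$. In \S\ref{sectmain} we obtain such a homomorphism from $s$, on a localization of $\R\otimes_\Q K$, and deduce \eqref{formula}.

In \S\ref{sectbanach} we turn to the algebra $W(R,\rho)$ attached to $w=\rho^S$. Connes showed that its completion for a natural semi-norm is a non-zero Banach algebra \cite[Theorem 6.15]{Co}, and left its spectrum undetermined. Leichtnam \cite{Le} identified the spectrum for Banach semi-fields. Theorem \ref{banach} treats all the semi-rings of \cite{Co}. We show that the semi-norm is already a complete norm, that $W(R,\rho)$ is the space of differences of an explicit cone of continuous functions, and that its spectrum consists of the homomorphisms $R_\rho\to\rmax$ sending $\rho$ to $e$.

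\section{Coefficients indexed by a real field}\label{sectcoef}

All rings and semi-rings are commutative. We fix a subfield $K\subset\R$ and let $K_+=K\cap(0,\infty)$. By a {\em solution} we mean a map $s$ from $I_K$ to a real vector space which fulfills \eqref{comm} and \eqref{assoc} for all $\alpha,\beta\in I_K$.

\subsection{Ordered vector spaces}
Throughout, $E$ is a real vector space, partially ordered by a convex cone $E_+$ with $E_+\cap-E_+=\{0\}$. As in \cite[\S5.2]{Co} we assume that, for $x,y\in E$ and real $t_n$,
\begin{equation}\label{closed}
t_n\to t,\quad t_nx\ge y\ \Longrightarrow\ tx\ge y.
\end{equation}
Thus $E_+$ meets each affine line in a closed set. Positive linear forms need not separate the points of $E$. The following standard fact will suffice to reduce to the case $E=\R$.

\begin{lem}\label{separation}
$(1)$~The cone $E_+$ meets each finite dimensional subspace in a closed set.

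$(2)$~Let $E'\subset E$ be a subspace of at most countable dimension and $x\in E'$. If $\phi(x)\ge0$ for all positive linear forms $\phi$ on $E'$, then $x\ge0$. In particular these forms separate the points of $E'$.
\end{lem}
\begin{proof}
$(1)$~A convex set of finite dimension contains the open segment joining a point of its relative interior to any point of its closure. So it is closed if it meets all lines in closed sets.

$(2)$~Suppose $x\notin E_+$. Write $E'$ as an increasing union of finite dimensional spaces $E_n$, $n\ge1$, containing $x$. Let $U_0=\{0\}$, and let $U_n$ be the sum of $U_{n-1}$ and a closed ball of $E_n$ centered at $0$. By $(1)$ and compactness, the radii can be chosen inductively so that $x+U_n$ does not meet $E_+$. The union $U$ of the $U_n$ is convex and absorbing in $E'$. By the Hahn--Banach theorem there is a linear form $\phi\ne0$ with $\phi(x+u)\le\phi(p)$ for all $u\in U$, $p\in E'\cap E_+$. Being bounded below on the positive cone, $\phi$ is positive. Taking $p=0$ and $\phi(u)>0$ gives $\phi(x)<0$.
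\end{proof}

\subsection{The cocycle of a solution}
To a map $s$ on $I_K$ we associate the homogeneous function
\[
F(x,y)=(x+y)\,s\Big(\frac{x}{x+y}\Big),\qquad x,y\in K_+ .
\]
Taking $x=\alpha\beta$, $y=\alpha(1-\beta)$, $z=1-\alpha$, one sees that $s$ is a solution if and only if
\begin{equation}\label{cocycle}
F(x,y)=F(y,x),\qquad F(x+y,z)+F(x,y)=F(x,y+z)+F(y,z).
\end{equation}
For $K=\R$ the next lemma is classical (\cite{AD}, based on \cite{JKT}), and for $K=\Q$ it is contained in \cite[Theorem 5.2]{Co}. We include a proof valid for all $K$.

\begin{lem}\label{general}
Let $s:I_K\to\R$ be a solution. There exists $\psi:K_+\to\R$ such that
\begin{equation}\label{psi}
\psi(xy)=x\psi(y)+y\psi(x),\qquad F(x,y)=\psi(x)+\psi(y)-\psi(x+y).
\end{equation}
In particular $\psi(1)=0$ and $s(\alpha)=\psi(\alpha)+\psi(1-\alpha)$.
\end{lem}
\begin{proof}
On $\Sigma=K_+\times\R$ define
\[
(x,u)+(y,v)=(x+y,\,u+v-F(x,y)),\qquad (x,u)(y,v)=(xy,\,xv+yu).
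\]
The addition is cancellative, and it is commutative and associative by \eqref{cocycle}. The product is that of dual numbers, and it is distributive because $F$ is homogeneous. So $\Sigma$ embeds in its ring of differences $\Sigma^\Delta$.

The first projection extends to a surjective homomorphism $\pi:\Sigma^\Delta\to K$, whose kernel consists of the differences $(y,u)-(y,v)$. The product of two such differences is $0$. Hence $\Sigma^\Delta$ is a local ring with nilpotent maximal ideal and residue field of characteristic $0$. Such a ring has a coefficient field \cite[Theorem 28.3]{Mat}, that is, $\pi$ has a section $\sigma$ which is a ring homomorphism. Since $(x,0)+(y,u)-(y,v)=(x,u-v)$, the fiber of $\pi$ over $x\in K_+$ is $\{x\}\times\R$. Writing $\sigma(x)=(x,\psi(x))$ gives \eqref{psi}.
\end{proof}

\subsection{Biderivations}

\begin{defn}
A {\em biderivation} is a symmetric biadditive map $B:K\times K\to E$ such that $B(xy,z)=xB(y,z)+yB(x,z)$. It is {\em positive} if $B(x,x)\ge0$ for all $x\in K$.
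\end{defn}

These maps are easily listed. Let $(t_i)$ be a transcendence basis of $K$ over $\Q$, and $\partial_i$ the derivation of $K$ extending $\partial/\partial t_i$. For each $x$ only finitely many $\partial_ix$ are non-zero. A derivation is determined by its values on the $t_i$, so the biderivations are the maps
\[
B(x,y)=\sum_{i,j}(\partial_ix)(\partial_jy)\,b_{ij},\qquad b_{ij}=b_{ji}\in E.
\]
Such a map is positive if and only if $\sum\xi_i\xi_jb_{ij}\ge0$ for all finitely supported real families $(\xi_i)$. For the necessity, take $x=\sum\xi_it_i$ with rational $\xi_i$ and use Lemma \ref{separation} $(1)$. Note that $B(x,y)=0$ whenever $x$ is algebraic over $\Q$.

The following computation is that of the example of \cite{DM}.

\begin{lem}\label{converse}
For any $\lambda\in E$ and any biderivation $B$, formula \eqref{formula} defines a solution.
\end{lem}
\begin{proof}
For $\alpha=x/(x+y)$ the quotient rule gives
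\[
B(\alpha,\alpha)=(x+y)^{-4}\big(y^2B(x,x)-2xyB(x,y)+x^2B(y,y)\big),
\]
and therefore
\[
(x+y)\frac{B(\alpha,\alpha)}{\alpha(1-\alpha)}=\frac{B(x,x)}x+\frac{B(y,y)}y-\frac{B(x+y,x+y)}{x+y}.
\]
Thus $F(x,y)=\gamma(x)+\gamma(y)-\gamma(x+y)$ with $\gamma(x)=-(x\log x)\lambda+B(x,x)/x$. This implies \eqref{cocycle}.
\end{proof}

\section{Convex characters of a local algebra}\label{sectconvex}

Let $\cO$ be a local $\R$-algebra with maximal ideal $\fm$. Then $1+\fm$ is both a multiplicative group and a real affine space. We make no finiteness or topological assumption.

\begin{prop}\label{convexchar}
Let $L:1+\fm\to(\R,+)$ be a group homomorphism which is a convex function. There exists an $\R$-linear form $\ell$ on $\fm$ such that $\ell(\fm^3)=0$ and
\[
\ell(u^2)\le0,\qquad L(1+u)=\ell(u)-\tfrac12\ell(u^2),\qquad\forall u\in\fm.
\]
\end{prop}
\begin{proof}
The function $f(u)=L(1+u)$ is finite and convex on $\fm$, and $f(0)=0$. So its directional derivative
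\[
\ell(u)=\lim_{t\downarrow0}f(tu)/t
\]
is finite and sublinear. Since $L$ is a homomorphism,
\begin{equation}\label{square}
0\le f(tu)+f(-tu)=f(-t^2u^2)=t^2\ell(-u^2)+o(t^2),
\end{equation}
the inequality coming from convexity. Dividing by $t$ gives $\ell(u)+\ell(-u)=0$, so that $\ell$ is linear. Dividing by $t^2$ gives $\ell(u^2)\le0$.

Extend $\ell$ linearly to $\fm_\C=\fm\otimes_\R\C$. The hermitian form $\langle v,v'\rangle=-\ell(\bar vv')$ is positive semi-definite. Let $\mathcal D$ be the quotient of $\fm_\C$ by its radical, and $\mathcal H$ the Hilbert space completion of $\mathcal D$. Fix $u\in\fm$. Multiplication by $u$ is symmetric for the form. Hence it preserves the radical and defines a symmetric operator $T$ in $\mathcal H$ with domain $\mathcal D$.

For $z\in\C$, $z\ne0$, the product $(u-z)(u-\bar z)$ lies in $|z|^2+\fm$ and is invertible in $\cO$. So $u-z$ is invertible in $\cO\otimes_\R\C$, and
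\begin{equation}\label{onto}
(T-z)\mathcal D=\mathcal D,\qquad\forall z\in\C\setminus\{0\}.
\end{equation}
A symmetric operator for which $T\pm i$ have dense range is essentially self-adjoint \cite[\S VIII.2]{RS}. Thus each $\xi\in\mathcal H$ has a spectral measure $\mu_\xi$ on $\R$ relative to the closure of $T$.

Let $\xi\in\mathcal D$ and let $t\ne0$ be real. By \eqref{onto} one has $\xi=(T-t)\eta$ for some $\eta\in\mathcal D$. Hence, for all $r>0$,
\[
\mu_\xi([t-r,t+r])=\int_{[t-r,t+r]}(x-t)^2\,d\mu_\eta(x)\le r^2\|\eta\|^2 .
\]
The distribution function of $\mu_\xi$ is therefore differentiable with derivative $0$ at {\em every} $t\ne0$. By the mean value theorem it is constant on each of the two open half-lines. So $\mu_\xi$ is carried by $\{0\}$ and $T\xi=0$. This says that $\ell(uvv')=0$ for all $v,v'\in\fm$. As $u$ is arbitrary, $\ell(\fm^3)=0$.

Finally $f((t+h)u)-f(tu)=f(hu/(1+tu))$ for real $t,h$. Since $\ell$ is linear, $t\mapsto f(tu)$ is differentiable, with derivative
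\[
\ell\big(u/(1+tu)\big)=\ell(u)-t\,\ell(u^2).
\]
Integrating from $0$ to $1$ gives the result.
\end{proof}

\section{Entropy and Fisher information}\label{sectmain}

In \S\S\ref{sectrat}--\ref{sectext} we fix a real valued solution $s$ such that
\begin{equation}\label{lower}
s(\alpha)\ge-C,\qquad\forall\alpha\in K\cap(a,b),
\end{equation}
where $0<a<b<1$ and $C\ge0$. We let $\psi$ be given by Lemma \ref{general}.

\subsection{Rational indices}\label{sectrat}
As in the proof of \cite[Theorem 5.3]{Co}, we compare large powers of two integers.

\begin{lem}\label{rational}
There exists $\lambda\in\R$ such that $\psi(r)=-\lambda r\log r$ for all rational $r>0$.
\end{lem}
\begin{proof}
Let $h(n)=-\psi(n)/n$ for integers $n\ge1$. By \eqref{psi} one has $h(nm)=h(n)+h(m)$, and \eqref{lower} gives
\begin{equation}\label{hineq}
h(N)\ge\frac mN\,h(m)+\Big(1-\frac mN\Big)h(N-m)-C\qquad\text{if } \frac mN\in(a,b).
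\end{equation}
Let $\theta=\max(b,1-a)<1$. Choose $M\ge0$ such that $M\log(1/\theta)\ge C$, and such that $h(N)\ge-M\log N$ for $N\le1/(b-a)$. For larger $N$ there is an integer $m\in(aN,bN)$, and both $m$ and $N-m$ are less than $\theta N$. By induction \eqref{hineq} gives
\[
h(N)\ge-M\log(\theta N)-C\ge-M\log N .
\]
So $\lambda=\inf_{n\ge2}h(n)/\log n$ is finite. Replace $s$ by $s-\lambda S$, $\psi(x)$ by $\psi(x)+\lambda x\log x$, and $C$ by $C+|\lambda|$. Then $h\ge0$ and $\inf_{n\ge2} h(n)/\log n=0$, and we have to show that $h=0$.

Let $p,q\ge2$ and $k\ge1$ be integers. Let $j$ be the least integer with $(b-a)q^j>p^k$. The interval $(aq^j,bq^j)$ contains a multiple $m$ of $p^k$. Since $h\ge0$, \eqref{hineq} gives
\[
j\,h(q)\ge a\,h(m)-C\ge ak\,h(p)-C .
\]
When $k\to\infty$ one has $j/k\to\log p/\log q$, so $h(q)/\log q\ge a\,h(p)/\log p$. Taking the infimum over $q$ gives $h(p)=0$.
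\end{proof}

Until the end of \S\ref{sectext} we keep the normalization made in this proof. Thus $\lambda S$ has been subtracted from $s$, the bound \eqref{lower} holds, and
\begin{equation}\label{homog}
\psi(rx)=r\psi(x),\qquad\forall x\in K_+,\ r\in\Q,\ r>0.
\end{equation}

\subsection{Subadditivity}
The next lemma extends the minimality theorem of \cite{DM} to the local hypothesis \eqref{lower}.

\begin{lem}\label{subadd}
One has $s\ge0$ on $I_K$. Equivalently, $\psi(x+y)\le\psi(x)+\psi(y)$ on $K_+$.
\end{lem}
\begin{proof}
We first show that $s$ is bounded below on $I_K$. Let $\alpha\in I_K$ and $\beta=1-\alpha$. Given rational numbers $0=t_0<\dots<t_k=1$, put $z_i=\alpha+t_i\beta$. By \eqref{psi} and \eqref{homog},
\begin{equation}\label{chain}
s(\alpha)=\sum_{i=1}^kF\big(z_{i-1},(t_i-t_{i-1})\beta\big)=\sum_{i=1}^kz_i\,s(z_{i-1}/z_i).
\end{equation}
Suppose that $\alpha\in(a^k,b^k)$. Taking $z_i$ close enough to $\alpha^{1-i/k}$, we get $z_{i-1}/z_i\in(a,b)$ for all $i$. Then $z_i\le b^{k-i}$, and \eqref{chain} gives $s(\alpha)\ge-C_1$ with $C_1=C/(1-b)$. Consecutive intervals $(a^k,b^k)$ overlap for large $k$, so they cover some interval $(0,\eta)$, $\eta>0$. By \eqref{comm} one also has $s\ge-C_1$ on $K\cap(1-\eta,1)$.

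Now fix $k>1/\eta$, let $\alpha\ge1/2$ and take $t_i=i/k$. Then
\[
1-z_{i-1}/z_i=\beta/(kz_i)\le1/k<\eta,
\]
and \eqref{chain} gives $s(\alpha)\ge-C_2$ with $C_2=kC_1$. By \eqref{comm} this holds on all of $I_K$.

We remove the constant by the usual tensor power argument. Induction on $r$ gives, for any family of at most $2^r$ elements $x_i\in K_+$,
\begin{equation}\label{tree}
\psi\Big(\sum x_i\Big)\le\sum\psi(x_i)+rC_2\sum x_i .
\end{equation}
Take $n=2^r-1$ and $x_i=\binom ni\alpha^i\beta^{n-i}$ for $0\le i\le n$. Then $\sum x_i=1$ and $\sum ix_i=n\alpha$, so that
\[
\sum\psi(x_i)=\sum x_i\Big(i\,\frac{\psi(\alpha)}\alpha+(n-i)\frac{\psi(\beta)}\beta\Big)=n\,s(\alpha).
\]
Thus \eqref{tree} gives $s(\alpha)\ge-rC_2/(2^r-1)$, and we let $r\to\infty$.
\end{proof}

\subsection{Extension of scalars}\label{sectext}
At this point $-\psi$ is, on $K_+$, a near-derivation in the sense of \cite{LMZ}. Let $A=\R\otimes_\Q K$, viewed as an $\R$-algebra through the first factor, and put
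\[
\iota(x)=1\otimes x,\qquad\epsilon(t\otimes x)=tx,\qquad\Omega=\{g\in A\mid\epsilon(g)>0\}.
\]
Thus $\iota:K\to A$ is a ring homomorphism and $\epsilon:A\to\R$ is a homomorphism of $\R$-algebras.

\begin{lem}\label{extension}
There exists $\Psi:\Omega\to\R$ such that $\Psi\circ\iota=\psi$ on $K_+$ and, for $g,g'\in\Omega$ and real $t>0$,
\begin{gather*}
\Psi(tg)=t\Psi(g),\qquad\Psi(g+g')\le\Psi(g)+\Psi(g'),\\
\Psi(gg')=\epsilon(g)\Psi(g')+\epsilon(g')\Psi(g).
\end{gather*}
\end{lem}
\begin{proof}
Let $V\subset K$ be a finite dimensional $\Q$-subspace containing $1$, and $V_\R=\R\otimes_\Q V\subset A$. A basis of $V$ identifies $V_\R$ with $\R^n$, which we endow with the sup norm, and $\iota(V)$ with $\Q^n$. We view $\psi$ as a function on the rational points of the open half-space $\Omega\cap V_\R$. By \eqref{homog} and Lemma \ref{subadd} it satisfies Jensen's inequality for rational weights.

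The classical argument shows that it is locally Lipschitz. Let $\Pi\subset\Omega\cap V_\R$ be a closed cube with rational center $c$ and rational radius $2r$. Each rational point of $\Pi$ is a rational convex combination of the vertices, so $\psi$ is bounded above on these points. It is bounded below since $2\psi(c)\le\psi(x)+\psi(2c-x)$. Let $\omega$ be its oscillation on $\Pi\cap\Q^n$. If $x\ne y$ are rational points within distance $r$ of $c$, then $z=y+r(y-x)/\|y-x\|$ is a rational point of $\Pi$. One has $y=(1-\tau)x+\tau z$ with $\tau=\|y-x\|/(r+\|y-x\|)\in\Q$, whence
\[
\psi(y)-\psi(x)\le\omega\|y-x\|/r .
\]

So $\psi$ has a unique continuous extension to $\Omega\cap V_\R$. By uniqueness these extensions are compatible as $V$ grows, and they define $\Psi$ on $\Omega$. The three relations hold when $t$ is rational and $g,g'\in\iota(K_+)$. They follow in general by density, since the product maps $V_\R\times V_\R$ continuously into $V'_\R$, where $V'$ is spanned by the products of two elements of $V$.
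\end{proof}

\begin{prop}\label{scalar}
There exists a positive biderivation $B:K\times K\to\R$ such that $s(\alpha)=B(\alpha,\alpha)/(\alpha(1-\alpha))$ for all $\alpha\in I_K$.
\end{prop}
\begin{proof}
Let $\cO$ be the localization of $A$ at the maximal ideal $\ker\epsilon$, and $\fm$ its maximal ideal. The elements of $1+\fm$ are the fractions $g/c$ with $\epsilon(g)=\epsilon(c)=1$. On $\epsilon^{-1}(1)$ the function $\Psi$ is convex and turns products into sums. Put
\[
L(g/c)=\Psi(g)-\Psi(c).
\]
If $g/c=g'/c'$, then $gc'c''=g'cc''$ for some $c''$ with $\epsilon(c'')=1$. So $L$ is well defined, and it is a homomorphism. It is convex because two fractions can be given a common denominator. Let $\ell$ be the linear form provided by Proposition \ref{convexchar}.

For $x\in K$ let $\delta x\in\fm$ be the image of $1\otimes x-x\otimes1$. The map $\delta$ is additive, $\delta1=0$, and
\[
\delta(xy)=x\,\delta y+y\,\delta x+\delta x\,\delta y,
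\]
where $x$ and $y$ act as real scalars. Since $\ell(\fm^3)=0$ and $\ell(u^2)\le0$, the formula $B(x,y)=-\frac12\ell(\delta x\,\delta y)$ defines a positive biderivation. For $x\in K_+$ the homogeneity of $\Psi$ gives
\[
\psi(x)=x\,\Psi(x^{-1}\otimes x)=x\,L(1+x^{-1}\delta x)=\ell(\delta x)+\frac{B(x,x)}x .
\]
As $\delta(1-\alpha)=-\delta\alpha$, we get
\[
s(\alpha)=\psi(\alpha)+\psi(1-\alpha)=B(\alpha,\alpha)\Big(\frac1\alpha+\frac1{1-\alpha}\Big).\qedhere
\]
\end{proof}

\subsection{Solutions bounded below}

\begin{thm}\label{main}
Let $K$ be a subfield of $\R$ and $E$ a partially ordered real vector space fulfilling \eqref{closed}. For $s:I_K\to E$ the following are equivalent.

$(1)$~The map $s$ fulfills \eqref{comm} and \eqref{assoc}, and is bounded below on $K\cap J$ for some non-empty open interval $J\subset(0,1)$.

$(2)$~There exist $\lambda\in E_+-E_+$ and a positive biderivation $B:K\times K\to E$ such that
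\[
s(\alpha)=S(\alpha)\,\lambda+\frac{B(\alpha,\alpha)}{\alpha(1-\alpha)},\qquad\forall\alpha\in I_K .
\]

The pair $(\lambda,B)$ is unique, and $s\ge0$ if and only if $\lambda\ge0$.
\end{thm}
\begin{proof}
Assume $(2)$ and write $\lambda=\lambda_1-\lambda_2$ with $\lambda_i\ge0$. Then $s$ is a solution by Lemma \ref{converse}, and $s\ge-\lambda_2$ since $0\le S\le1$. This gives $(1)$.

Moreover $B$ vanishes when one argument is rational. Hence
\begin{equation}\label{recover}
\lambda=\frac{s(1/2)}{\log2},\qquad B(x,y)=\tfrac12\big(Q(x+y)-Q(x)-Q(y)\big),
\end{equation}
where $Q:K\to E$ is the function of period $1$ given by $Q(0)=0$ and
\[
Q(\alpha)=\alpha(1-\alpha)\big(s(\alpha)-S(\alpha)\lambda\big),\qquad\alpha\in I_K .
\]
This proves the uniqueness and the criterion for $s\ge0$.

Assume $(1)$, with $s\ge c$ on $K\cap J$. If $E=\R$, then $(2)$ follows from Lemma \ref{rational} and Proposition \ref{scalar}. In general, define $\lambda$, $Q$ and $B$ by the formulas above. The map $B$ is symmetric, and we must check that for $x,y,z\in K$
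\begin{equation}\label{tocheck}
\begin{gathered}
B(x+y,z)=B(x,z)+B(y,z),\qquad B(xy,z)=xB(y,z)+yB(x,z),\\
B(x,x)=Q(x)\ge0 .
\end{gathered}
\end{equation}
The field $K'=\Q(x,y,z)$ is countable. The span $E'$ of $c$ and $s(I_{K'})$ thus has at most countable dimension, and it contains all the terms of \eqref{tocheck}. Let $\phi$ be a positive linear form on $E'$. The scalar case applies to $\phi\circ s$ on $I_{K'}$, and by \eqref{recover} the associated pair is $(\phi(\lambda),\phi\circ B)$. So \eqref{tocheck} holds after applying any such $\phi$. By Lemma \ref{separation} it holds in $E$.

Finally choose rational $\alpha,\alpha'\in J$ with $S(\alpha)>S(\alpha')$. Then
\[
(S(\alpha)-S(\alpha'))\lambda=(s(\alpha)-c)-(s(\alpha')-c)\in E_+-E_+ .\qedhere
\]
\end{proof}

For $K=\Q$ one has $B=0$, and the case $s\ge0$ is \cite[Theorem 5.3]{Co}. The bound cannot simply be omitted: by \cite[Theorem 5.2]{Co} the general solution over $\Q$ has a free parameter for each prime.

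\subsection{The Shannon kernel}

\begin{prop}\label{kernel}
Let $s$ be as in Theorem \ref{main}. There is a subfield $k$ of $K$, algebraically closed in $K$, such that
\[
\{\alpha\in I_K\mid s(\alpha)=S(\alpha)\lambda\}=k\cap(0,1).
\]
If $E_+\ne\{0\}$, every such subfield arises from a solution $s\ge0$, with any prescribed $\lambda\ge0$.
\end{prop}
\begin{proof}
Let $k=\{x\in K\mid B(x,x)=0\}$. For $x\in k$, $y\in K$ and $n\in\Z$ one has
\[
0\le B(y+nx,y+nx)=B(y,y)+2nB(x,y).
\]
Dividing by $|n|$ and letting $n\to\pm\infty$, we get $B(x,y)=0$ by \eqref{closed}. So $k$ is the common kernel of the derivations $B(\cdot,y)$, and is a subfield. If $x\in K$ is algebraic over $k$ with minimal polynomial $P$, then $P'(x)B(x,y)=0$ for all $y$, so that $x\in k$.

Conversely let $k$ be algebraically closed in $K$. Let $(t_i)$ be a transcendence basis of $K$ over $k$, and $\partial_i$ the associated $k$-derivations. Choose $v\in E_+$, $v\ne0$, and put $B(x,y)=\sum_i(\partial_ix)(\partial_iy)\,v$. This positive biderivation vanishes on $k$. An element $x\notin k$ is transcendental over $k$, so some $k$-derivation $D$ of $K$ has $Dx=1$. Since $Dx=\sum(\partial_ix)Dt_i$, one of the $\partial_ix$ is non-zero, and $B(x,x)\ne0$.
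\end{proof}

In particular, when $E_+\neq\{0\}$, all positive solutions have the form $S(\alpha)\lambda$ if and only if $K$ is algebraic over $\Q$. A subfield of $\R$ is algebraically closed in $\R$ exactly when it is real closed. So the case $K=E=\R$ reads as follows.

\begin{cor}\label{lawrence}
The non-negative information functions are the functions
\[
\frac{S(\alpha)}{\log2}+\frac{B(\alpha,\alpha)}{\alpha(1-\alpha)},
\]
where $B:\R\times\R\to\R$ is a positive biderivation. Their Shannon kernels are exactly the traces on the unit interval of the real closed subfields of $\R$. In particular all these functions agree with $S/\log2$ at every algebraic point.
\end{cor}

\subsection{The deformed addition}
Put $s(0)=s(1)=0$, and let $\alpha$ run through $K\cap[0,1]$ in \eqref{deform}. The sum $1+_w1$ is the least upper bound of the $w(\alpha)$, so it can exist only if $s$ is bounded {\em above}. This necessary condition already determines the form of the law.

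\begin{cor}\label{law}
Let $s:I_K\to E$ be a solution which is bounded above, and $\lambda=s(1/2)/\log2$. For all $x,y\in E$ the two families
\[
\big(s(\alpha)+\alpha x+(1-\alpha)y\big)_{\alpha\in K\cap[0,1]},\qquad
\big(S(\alpha)\lambda+\alpha x+(1-\alpha)y\big)_{\alpha\in\Q\cap[0,1]}
\]
have the same upper bounds. If $\lambda^+=\sup(\lambda,0)$ exists, one may replace $\lambda$ by $\lambda^+$.
\end{cor}
\begin{proof}
Theorem \ref{main} applied to $-s$ gives $s(\alpha)\le S(\alpha)\lambda$, with equality for rational $\alpha$. So the second family is part of the first. Let $z$ be an upper bound of the second. By Lemma \ref{separation} $(1)$,
\[
z-\alpha x-(1-\alpha)y\ge S(\alpha)\lambda
\]
for all real $\alpha\in[0,1]$, and so $z$ bounds the first family. The left hand side is also $\ge0$, because $z\ge x$ and $z\ge y$. It is therefore $\ge S(\alpha)\lambda^+$. Since $\lambda\le\lambda^+$, the last assertion follows.
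\end{proof}

When $E$ is the multiplicative group of a semi-field of characteristic one, $\lambda^+$ always exists. Denoting it multiplicatively by $\rho\ge1$, we see that \eqref{deform} is the law defined by $\rho^{S(\alpha)}$.

\section{The algebra $W(R,\rho)$ and its spectrum}\label{sectbanach}

Let $R$ be a semi-ring of characteristic one ($1+1=1$) which is multiplicatively cancellative and perfect (the maps $x\mapsto x^n$ are onto). It is ordered by $x\le y\Leftrightarrow x+y=y$. Let $\rho\in R$ be invertible, with $\rho\ge1$ and $\rho\ne1$. We recall the construction of \cite[\S6]{Co}.

The perfect sub-semi-ring $R_\rho$ consists of $0$ and the $x$ such that $\rho^{-n}\le x\le\rho^n$ for some $n$. The semi-ring $\bar R_\rho$ is obtained by adjoining $0$ to the separated completion of $R_\rho\setminus\{0\}$ for
\[
d(x,y)=\inf\{r\in\Q,\ r>0\mid x\le\rho^ry,\ y\le\rho^rx\}.
\]
For $w=\rho^S$ the sum \eqref{deform} converges in $\bar R_\rho$, and $W(R,\rho)$ is the ring of differences of $(\bar R_\rho,+_w,\cdot)$. It is an $\R$-algebra, with $t>0$ acting by $\rho^{\log t}$. For $x\in\bar R_\rho$ let $\|x\|=\inf\{t>0\mid x\le\rho^{\log t}\}$. The semi-norm $\|f\|_1$ of $f\in W(R,\rho)$ is the infimum of $\|x\|+\|y\|$ over all representations $f=x-y$. The Banach algebra $\overline W(R,\rho)$ is the separated completion for this semi-norm.

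\subsection{Representation by functions}
Let $\rmax$ be $[0,\infty)$ with the operations $\max$ and product. Let $X$ be the set of homomorphisms $\chi:R_\rho\to\rmax$ with $\chi(\rho)=e$, endowed with the topology of pointwise convergence. These maps are increasing, so $\rho^{-n}\le x\le\rho^n$ implies $e^{-n}\le\chi(x)\le e^n$. Hence $X$ is compact, and each $x\ne0$ defines a continuous function $\hat x(\chi)=\log\chi(x)$.

The next lemma is a form of the classical Yosida representation of lattice-ordered groups. For semi-rings see \cite[\S6]{Le}.

\begin{lem}\label{yosida}
The space $X$ is not empty. The map $x\mapsto\hat x$ induces an isometry of $\bar R_\rho\setminus\{0\}$ onto a closed convex cone $\cC\subset C(X,\R)$, which contains the constants, is stable under $\max$ and separates points. It transforms sums into maxima and products into sums.
\end{lem}
\begin{proof}
The group of fractions $\Gamma$ of $R_\rho\setminus\{0\}$ is a divisible lattice-ordered group, with $\sup(x/y,x'/y')=(xy'+x'y)/(yy')$. Each of its elements lies between two powers of $\rho$. Let $g\in\Gamma$ and $r\in\Q$ be such that $g\not\le\rho^r$. An abelian lattice-ordered group is a subdirect product of totally ordered groups \cite[Chapter XIII]{Bi}. So $g>\rho^r$ in some totally ordered quotient of $\Gamma$. On this quotient the map $g'\mapsto\inf\{t\in\Q\mid g'\le\rho^t\}$ is an increasing homomorphism to $\R$ sending $\rho$ to $1$. Its exponential defines a point $\chi\in X$ whose extension to $\Gamma$ fulfills $\log\chi(g)\ge r$.

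Taking $g=\rho$ and $r=0$ shows that $X\ne\emptyset$. Taking $g=x/y$ and $g=y/x$ gives $d(x,y)\le\|\hat x-\hat y\|_\infty$, and the opposite inequality is clear. The functions $\hat x$ separate points and include the rational constants. They are stable under sums, maxima and multiplication by positive rationals. Their closure $\cC$ therefore has the stated properties.
\end{proof}

\begin{lem}\label{expo}
The set $P=\{0\}\cup\exp(\cC)$ is stable under pointwise sums and products. The map $x\mapsto e^{\hat x}$, $0\mapsto0$, extends to an isomorphism of $W(R,\rho)$ onto the subalgebra $P-P$ of $C(X,\R)$, under which
\[
\|f\|_1=\inf\{\|g\|_\infty+\|g'\|_\infty\mid f=g-g',\ g,g'\in P\}.
\]
\end{lem}
\begin{proof}
For real $u,v$ one has (cf.\ \cite[Lemma 6.7]{Co})
\[
\sup_\alpha\big(S(\alpha)+\alpha u+(1-\alpha)v\big)=\log(e^u+e^v).
\]
So the bijection $\bar R_\rho\to P$ transforms $+_w$ into the pointwise sum. It preserves products, sends $\rho^{\log t}$ to the constant $t$, and transforms $\|\cdot\|$ into the sup norm. Addition in $P$ is cancellative, so its ring of differences is $P-P$.
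\end{proof}

\subsection{Functional calculus}
The second part of the next lemma is modelled on Hartman's theorem on compositions of differences of convex functions \cite{Ha}.

\begin{lem}\label{calculus}
Let $\Phi$ be a convex function on an open interval $J\subset\R$.

$(1)$~If $\Phi$ is increasing and $u\in\cC$ takes its values in $J$, then $\Phi\circ u\in\cC$.

$(2)$~If $f\in\cC-\cC$ takes its values in $J$, then $\Phi\circ f\in\cC-\cC$.
\end{lem}
\begin{proof}
On a compact subinterval of $J$, $\Phi$ is a uniform limit of maxima of finitely many supporting lines $t\mapsto pt+q$. Their slopes satisfy $|p|\le M$ for a fixed $M$, and $p\ge0$ if $\Phi$ is increasing. This gives $(1)$. If $f=u-v$ with $u,v\in\cC$, then
\[
pf+q+M(u+v)=(M+p)u+(M-p)v+q\in\cC .
\]
Taking maxima and limits gives $\Phi\circ f+M(u+v)\in\cC$, which proves $(2)$.
\end{proof}

For $f\in\cC-\cC$ we let
\[
\|f\|_\cC=\inf\{\|u\|_\infty+\|v\|_\infty\mid f=u-v,\ u,v\in\cC\}.
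\]

\begin{lem}\label{equal}
One has $P-P=\cC-\cC$, and on this space
\begin{equation}\label{norms}
\|f\|_\infty\le\|f\|_\cC\le\|f\|_1\le71\,\|f\|_\cC .
\end{equation}
\end{lem}
\begin{proof}
The first inequality is clear. Lemma \ref{calculus} $(1)$ with $\Phi=\exp$ gives $P\subset\cC$, hence one inclusion and the second inequality. For the rest we use the identity
\[
t=g_1(t)-g_2(t),\qquad g_1(t)=\frac{(5+t)(7-t)}{2-t},\quad g_2(t)=\frac{35}{2-t}.
\]
On $[-1,1]$ one has
\begin{align*}
(\log g_1)'&=\frac1{2-t}+\frac1{5+t}-\frac1{7-t}>0,\\
(\log g_1)''&=\frac1{(2-t)^2}-\frac1{(5+t)^2}-\frac1{(7-t)^2}\ge\frac19-\frac1{16}-\frac1{36}>0 .
\end{align*}
So $\log g_1$ is increasing and convex on a neighborhood of $[-1,1]$, and the same holds for $\log g_2$. Let $u\in\cC$ with $\|u\|_\infty\le1$. By Lemma \ref{calculus} $(1)$ both $g_i\circ u$ belong to $P$. Hence $u\in P-P$ and $\|u\|_1\le g_1(1)+g_2(1)=71$. Homogeneity and the triangle inequality conclude the proof.
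\end{proof}

\subsection{Completeness and spectrum}

\begin{thm}\label{banach}
Let $R$ be a multiplicatively cancellative perfect semi-ring of characteristic one, and $\rho>1$ an invertible element of $R$.

$(1)$~The algebra $W(R,\rho)$ is canonically isomorphic to $\cC-\cC\subset C(X,\R)$ with its pointwise operations, and \eqref{norms} holds.

$(2)$~The semi-norm $\|\cdot\|_1$ is a complete norm. Thus $\overline W(R,\rho)=W(R,\rho)$.

$(3)$~Evaluation is a homeomorphism of $X$ onto the Gelfand spectrum of $W(R,\rho)\otimes_\R\C$. This algebra is semisimple, and all its characters are real on $W(R,\rho)$.
\end{thm}
\begin{proof}
$(1)$~This follows from Lemmas \ref{expo} and \ref{equal}.

$(2)$~By \eqref{norms} it suffices to show that the norm $\|\cdot\|_\cC$ is complete. Let $\sum\|f_n\|_\cC<\infty$, and write $f_n=u_n-v_n$ with $u_n,v_n\in\cC$ and $\sum(\|u_n\|_\infty+\|v_n\|_\infty)<\infty$. Since $\cC$ is a closed cone, it contains $u=\sum u_n$, $v=\sum v_n$ and all the tails of these two series. Thus
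\[
\Big\|u-v-\sum_{n\le N}f_n\Big\|_\cC\le\sum_{n>N}(\|u_n\|_\infty+\|v_n\|_\infty)\to0 .
\]

$(3)$~The complexification is a subalgebra of $C(X,\C)$ which is stable under conjugation and separates points. Suppose that the elements of the kernel of a character have no common zero. By compactness this kernel contains a strictly positive function $f=\sum\bar f_if_i$. Lemma \ref{calculus} $(2)$ with $\Phi(t)=1/t$ shows that $f$ is invertible, a contradiction. So every character is the evaluation at a unique point of $X$. The map from $X$ to the spectrum is then a continuous bijection of compact Hausdorff spaces. The Gelfand transform is the inclusion in $C(X,\C)$, which gives the last two assertions.
\end{proof}

\begin{example}{\rm
If $R$ is a semi-field, $\cC$ is a closed vector sublattice of $C(X,\R)$ and equals $C(X,\R)$ by the Stone--Weierstrass theorem. This is the case of \cite{Le}.

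Semi-rings give many other algebras. Let $Y$ be a non-empty compact Hausdorff space and $\cC\subset C(Y,\R)$ any cone with the properties listed in Lemma \ref{yosida}. Let $R=\cC\cup\{-\infty\}$ with the operations $(\max,+)$, and let $\rho$ be the constant function $1$. Then $\bar R_\rho=R$ and the above proofs apply with $Y$ in place of $X$. So $W(R,\rho)=\cC-\cC$, with spectrum $Y$. The increasing continuous functions on $[0,1]$ yield the algebra of continuous functions of bounded variation. The continuous convex functions on a compact convex subset of $\R^n$ yield the algebra of their differences. In particular, unlike for semi-fields, $W(R,\rho)$ need not be the algebra of all continuous functions on its spectrum.
}\end{example}

\end{document}
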